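\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newenvironment{pf}{\noindent{\sl Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\su}[1]{{}^{(#1)}}
\newcommand{\hor}{\Omega^1_{\rm hor}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CM}{{\cal M}}

\begin{document}

\begin{center}
{\LARGE CONNECTIONS ON COALGEBRA BUNDLES:\\[4pt] A SHORT PROOF}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a short proof of the theorem of
Brzezi\'nski and Majid that connections on a coalgebra principal bundle
are equivalent to connection one-forms. A connection form is itself a
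representative of the translation map. With this representative, its
transformation law says only that the submodule it generates is stable
under the entwining. The argument covers universal and general
differential calculi, replaces the transformation law by an inclusion,
and needs no freeness assumption on the calculus.

\bigskip
\noindent Keywords: coalgebra bundle -- entwining structure --
connection -- translation map -- differential calculus
\end{quote}

\section{Introduction}

In \cite{BM} Brzezi\'nski and Majid introduced principal bundles whose
total space is an algebra $P$ and whose structure group is a coalgebra
$C$, the two being linked by an entwining map
$\psi:C\tens P\to P\tens C$. The result which makes this a gauge theory,
and which we take as the main theorem of that paper, is the equivalence
between connections $\Pi$ and connection one-forms $\omega$. It is
\cite[Propositions~3.4, 3.5]{BM} for the universal calculus and
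\cite[Propositions~4.3, 4.4]{BM} for general calculi, and it rests on the
construction of the bundle in \cite[Proposition~2.2]{BM}. Here we prove
all of these statements from the definitions. The equivalence itself is
Propositions~\ref{main} and~\ref{general} below.

The difficulty is that a coalgebra has no adjoint coaction under which
$\omega$ could transform. The proof in \cite{BM} builds a substitute, a
map $\phi$ on $C\tens P\tens\ker\eps$. It transfers the covariance of
$\Pi$ to a splitting of an exact sequence, expresses $\phi$ through the
translation map, and then makes an index calculation in each direction.
A general calculus requires a second map $\phi_\CN$ and a further lemma.
Our proof uses neither map and neither calculation. The transformation
law of $\omega$ involves a representative of the translation map, which
may be chosen freely, and \emph{we choose $\omega$ itself}. The law then
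states that the image of $\Pi$ is stable under $\psi$. The kernel is
stable by hypothesis, and a projection is covariant exactly when its
kernel and image are stable.

The argument also gives a little more. To verify that $\omega$ is a
connection form one needs only an inclusion, in which the translation
map does not appear. This reduces the construction of connections on
trivial bundles \cite[Proposition~3.9]{BM} to a few lines. For general
calculi we obtain a bijection without the freeness assumption of
\cite[Proposition~4.4]{BM}.

Finally, we indicate what is taken from earlier work. Viewing a
connection as an invariant complement is classical, and for quantum
groups it goes back to \cite{BM93}. Section~2 uses known devices, namely
induced comodules \cite[Corollary~3.4]{Brz99} and the bimodule
$P\tens C$ underlying Takeuchi's coring \cite[Proposition~2.2]{Brz02}.
The elementary Lemma~\ref{exact} is in \cite{BM} and is reproved here.
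Our contribution is the choice of representative and the criterion that
results, which we have not seen elsewhere. The closest later result known
to us is \cite[Proposition~3.3]{BM00}. It concerns a weaker notion of
connection and so does not replace the original proof, as
Example~\ref{cylinder} shows.

\vspace{12pt}
{\sc Preliminaries.} We work over any field $k$. Throughout, $P$ is a
unital algebra and $C$ is a coalgebra with coproduct
$\Delta c=c\sw1\tens c\sw2$, counit $\eps$ and a fixed group-like element
$e$. Summation signs are mostly omitted. We put $C^+=\ker\eps$ and extend
every linear map on $C^+$ to $C=ke\oplus C^+$ by sending $e$ to $0$. The
convolution product of maps on $C$ is denoted by $*$.

The space $\Omega^nP\subset P^{\tens n+1}$ of universal $n$-forms is the
joint kernel of the $n$ maps which multiply two adjacent factors, and
$\dd u=1\tens u-u\tens1$. For a subalgebra $M$ one has
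$\Omega^1M=M\dd M$.

\section{Coalgebra Bundles}

We begin with the objects on which connections will be defined.

\begin{df}[\cite{BM}]
An {\em entwining} is a linear map $\psi:C\tens P\to P\tens C$, written
$\psi(c\tens u)=u_\alpha\tens c^\alpha$, such that
\begin{align}
(uv)_\alpha\tens c^\alpha&=u_\alpha v_\beta\tens c^{\alpha\beta},
& 1_\alpha\tens c^\alpha&=1\tens c,\label{A}\\
u_\alpha\tens\Delta(c^\alpha)&=u_{\alpha\beta}\tens c\sw1{}^\beta\tens
c\sw2{}^\alpha,
& u_\alpha\,\eps(c^\alpha)&=u\,\eps(c).\label{B}
\end{align}
\end{df}

Moving $c$ through $n$ factors in turn defines
\[
\psi^n(c\tens u^1\tens\cdots\tens u^n)=u^1_{\alpha_1}\tens\cdots\tens
u^n_{\alpha_n}\tens c^{\alpha_1\cdots\alpha_n}.
\]
We call a subspace $V\subset P^{\tens n}$ {\em stable} if
$\psi^n(C\tens V)\subset V\tens C$. For $\theta\in P\tens P$ we write
$\psi^2(b\tens\theta)=\theta_\alpha\tens b^\alpha$. Then (\ref{A}) gives
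\begin{equation}\label{rule}
\psi^2(b\tens u\theta v)=u_\alpha\theta_\beta v_\gamma\tens
b^{\alpha\beta\gamma},\qquad
\psi^2(b\tens\dd u)=\dd(u_\alpha)\tens b^\alpha .
\end{equation}

\begin{prop}[{\cite[Proposition~2.2]{BM}}]\label{bundle}
Let $\psi$ be an entwining.

1. The map $\Delta_R^n=\psi^n(e\tens-)$ is a right coaction of $C$ on
$P^{\tens n}$.

2. The space $\Omega^nP$ is stable, and hence a subcomodule of
$P^{\tens n+1}$.

3. The set $M=\{u\in P\mid\Delta^1_Ru=u\tens e\}$ is a subalgebra.

4. The map $\chi(u\tens v)=u\psi(e\tens v)$ on $P\tens P$ descends to
$\chi_M:P\tens_MP\to P\tens C$.

5. The formula $\rho(u\tens c,v)=u\psi(c\tens v)$ defines a right action
of $P$ on $P\tens C$, with $\Delta_R^1(uv)=\rho(\Delta_R^1u,v)$ and
$\rho(u\tens e,v)=u\Delta_R^1v$.
\end{prop}
\begin{pf}
1. If $w\mapsto w\sw0\tens w\sw1$ is a coaction on a space $W$, then
$w\tens u\mapsto w\sw0\tens\psi(w\sw1\tens u)$ is a coaction on
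$W\tens P$: its two axioms are (\ref{B}) with $c=w\sw1$. Start from
$W=k$ with $1\mapsto1\tens e$ and apply this $n$ times.

2. By (\ref{A}), multiplying two adjacent factors intertwines
$\psi^{n+1}$ with $\psi^n$. So the joint kernel of these
multiplications is stable.

3--5. Equations (\ref{A}) say that $\rho$ is a unital right action. It
commutes with left multiplication, so $P\tens C$ is a $P$-bimodule. With
$g=1\tens e$ we have $\Delta_R^1u=gu$ and $u\tens e=ug$. Thus $M$ is the
centraliser of $g$, which is a subalgebra, and $\chi(u\tens v)=ugv$ is
balanced over it. The identities in 5 are $g(uv)=(gu)v$ and
$(ug)v=u(gv)$.
\end{pf}

When $\chi_M$ is bijective, $P(M,C,\psi,e)$ is called a {\em
$\psi$-principal bundle}. Part~5 says that it is then a $C$-Galois
extension in the sense of \cite[Section~1]{BM}. Its {\em translation map}
is $c\mapsto\chi_M^{-1}(1\tens c)$. We write $c\su1\tens c\su2$ for a
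representative of this value, that is, for any element of $P\tens P$ with
\begin{equation}\label{trans}
\chi(c\su1\tens c\su2)=1\tens c .
\end{equation}

\section{Connections for the Universal Calculus}

From now on $P(M,C,\psi,e)$ is a $\psi$-principal bundle. Its horizontal
one-forms are $\hor=P(\Omega^1M)P=P(\dd M)P$.

\begin{lemma}\label{exact}
The left $P$-module map $\chi:P\tens P\to P\tens C$ is onto, its kernel
is $\hor$, and $\chi^{-1}(P\tens C^+)=\Omega^1P$. If $M$ is stable, so is
$\hor$.
\end{lemma}
\begin{pf}
Since $\chi_M$ is bijective, $\chi$ is onto and its kernel is spanned by
the elements $u\tens xv-ux\tens v=u(\dd x)v$ with $x\in M$. By (\ref{B}),
$(\id\tens\eps)\circ\chi$ is the product of $P$, which gives the third
assertion. The last one follows from (\ref{rule}).
\end{pf}

\begin{df}[\cite{BM}]\label{conn}
Suppose that $M$ is stable. A {\em connection} is a left $P$-linear
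projection $\Pi$ of $\Omega^1P$ which has kernel $\hor$ and is {\em
covariant}, meaning that
\begin{equation}\label{cov}
\psi^2(b\tens\Pi\theta)=(\Pi\tens\id)\psi^2(b\tens\theta)\qquad
\mbox{for all } b\in C,\ \theta\in\Omega^1P .
\end{equation}
\end{df}

We can now prove the main result. Its first assertion is
\cite[Proposition~3.5]{BM}.

\begin{prop}\label{main}
Suppose that $M$ is stable. The formula
$\Pi=\cdot\circ(\id\tens\omega)\circ\chi$ gives a bijection between
connections and linear maps $\omega:C^+\to\Omega^1P$ such that, for all
$b\in C$ and $c\in C^+$,

\smallskip
1. $\chi\omega(c)=1\tens c$,

2. $\psi^2(b\tens\omega(c))=c\su1{}_\alpha\,c\su2{}_{\beta\gamma}\,
\omega(e^\gamma)\tens b^{\alpha\beta}$.

\smallskip
\noindent If Condition 1 holds, then Condition 2 does not depend on the
representative in {\rm(\ref{trans})} and is equivalent to

\smallskip
2$\,'$. $\psi^2(b\tens\omega(c))\in P\omega(C^+)\tens C$.
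\end{prop}
\begin{pf}
Maps $\omega$ obeying Condition~1 are the same as left $P$-linear sections
$\sigma(u\tens c)=u\omega(c)$ of the surjection
$\chi:\Omega^1P\to P\tens C^+$. Through $\Pi=\sigma\chi$, these are the
same as left $P$-linear projections with kernel $\hor$. Fix such a pair
$\omega,\Pi$. The image of $\Pi$ is $V=P\omega(C^+)$, so
$\Omega^1P=\hor\oplus V$, and the fixed space of $\Pi\tens\id$ is
$V\tens C$.

For $\theta\in\hor$ both sides of (\ref{cov}) vanish, because $\hor$ is
stable. For $\theta\in V$, equation (\ref{cov}) says that
$\psi^2(b\tens\theta)\in V\tens C$. By (\ref{rule}) it is enough to
require this of the generators $\omega(c)$ of $V$. Hence $\Pi$ is
covariant if and only if 2$'$ holds.

As $\Pi$ is the restriction of $u\tens v\mapsto uv_\gamma\omega(e^\gamma)$,
the right hand side of Condition~2 is
\[
(\Pi\tens\id)\psi^2(b\tens\theta),\qquad
\theta=c\su1\tens c\su2\in\Omega^1P .
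\]
We have just seen that this expression vanishes for $\theta\in\ker\chi$,
so every $\theta$ with $\chi\theta=1\tens c$ gives the same value. By
Condition~1 we may take $\theta=\omega(c)$. Condition~2 then says that
$\Pi\tens\id$ fixes $\psi^2(b\tens\omega(c))$, which is 2$'$.
\end{pf}

The intermediate statement \cite[Proposition~3.4]{BM} was not needed, but
it can be read off as well. Since $\ker\chi$ is stable, there is a unique
map $\phi$ on $C\tens P\tens C^+$ with
$\phi(\id\tens\chi)=(\chi\tens\id)\psi^2$. That statement characterises
connections by the equation $\psi^2(\id\tens\sigma)=(\sigma\tens\id)\phi$,
and composing this equation with the surjection $\id\tens\chi$ gives
exactly (\ref{cov}).

This completes the proof in the universal case. To show how
Condition~2$'$ is used, we construct the connections on trivial bundles
of \cite[Proposition~3.9]{BM}.

\begin{ex}\label{trivial}
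Let $M$ be stable. Let $b\tens c\mapsto c_A\tens b^A$ be a linear
endomorphism of $C\tens C$ with $c_A\tens e^A=\Delta c$, and let
$\Phi:C\to P$ be convolution invertible, with $\Phi(e)=1$ and
$\psi(b\tens\Phi(c))=\Phi(c_A)\tens b^A$. Suppose that
$\beta:C\to\Omega^1M$ satisfies $\beta(e)=0$ and
\begin{equation}\label{beta}
\beta(c\sw1)_\alpha\tens(c\sw2)_A\tens b^{\alpha A}
=\beta((c_A)\sw1)\tens(c_A)\sw2\tens b^A .
\end{equation}
Then $\omega=\Phi^{-1}*\dd\Phi+\Phi^{-1}*\beta*\Phi$ is a connection form.
\end{ex}
\begin{pf}
Put $\eta=\Phi*\omega=\dd\Phi+\beta*\Phi$. Since $\beta*\Phi$ has
horizontal values, $\chi\eta(c)=\Phi(c\sw1)\tens c\sw2-\Phi(c)\tens e$.
Convolving with $\Phi^{-1}$ gives Condition~1. As $\Phi$ is invertible and
$\omega(e)=0$, we have $P\omega(C^+)=P\eta(C)$. By (\ref{rule}) and
(\ref{beta}), $\psi^2(b\tens\eta(c))=\eta(c_A)\tens b^A$. So this module
is stable and 2$'$ holds.
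\end{pf}

In \cite[Definition~3.2]{BM00}, condition (\ref{cov}) is replaced by the
requirement that $\Pi\circ\dd$ be a comodule map. This is the case $b=e$,
$\theta=\dd u$ of (\ref{cov}). It is strictly weaker, even when $M$ is
stable.

\begin{ex}\label{cylinder}\rm
In the quantum cylinder bundle \cite[Example~2.14]{BM}, $P$ is generated
by $x^{\pm1},y$ with $yx=qxy$, where we take $q\ne0,1$. The subalgebra
$M=k[x,x^{-1}]$ is stable, $C$ has a basis $c_0=e,c_1,c_2,\ldots$, and
$\Phi(c_n)=y^n$ is as in Example~\ref{trivial}. Moreover
$\Delta c_1=c_1\tens e+e\tens c_1$ and
\[
\psi(c_1\tens x^2)=q^2x^2\tens c_1,\qquad
\psi(c_1\tens y)=qy\tens c_1+1\tens c_2 .
\]
Define $\omega$ and $\eta$ as above from $\beta(c_1)=\dd(x^2)$ and
$\beta(c_n)=0$ for $n\neq1$. The proof of Condition~1 did not use
(\ref{beta}), so we obtain a projection $\Pi$, with
$\Pi\dd(m\Phi(c))=m\eta(c)$ for $m\in M$. Since $P=M\Phi(C)$ and
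$\Delta_R^2(m\eta(c))=m\eta(c\sw1)\tens c\sw2$, the map $\Pi\circ\dd$ is a
comodule map. But for $b=c_1$ and $\theta=\dd y$ the two sides of
(\ref{cov}) are $(q\,\dd y+q^2\dd(x^2))\tens c_1$ and
$(q\,\dd y+q\,\dd(x^2))\tens c_1$, which differ.
\end{ex}

\section{Connections for General Differential Calculi}

Let $M$ be stable, let $\CN\subset\Omega^1P$ be a stable sub-bimodule and
put $\Omega^1(P)=\Omega^1P/\CN$. The map $\psi^2$ descends to
$\psi^2_\CN:C\tens\Omega^1(P)\to\Omega^1(P)\tens C$, which still obeys
(\ref{rule}). By Lemma~\ref{exact}, $\chi$ descends to a surjection of
left $P$-modules
\[
\chi_\CN:\Omega^1(P)\to\CM=(P\tens C^+)/\chi(\CN).
\]
Its kernel is the image $P\Omega^1(M)P$ of $\hor$, and is therefore stable
under $\psi^2_\CN$.

\begin{df}[\cite{BM}]
A {\em connection} for the calculus $\Omega^1(P)$ is a left $P$-linear
projection of $\Omega^1(P)$ which has kernel $P\Omega^1(M)P$ and obeys
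{\rm(\ref{cov})} with $\psi^2_\CN$ in place of $\psi^2$.
\end{df}

For $c\in C^+$ let $[c]$ be the class of $1\tens c$ in $\CM$, and put
$[e]=0$ as usual. These classes form a subspace $\Lambda$ which generates
$\CM$ as a left $P$-module.

\begin{prop}\label{general}
Connections for $\Omega^1(P)$ are in bijection with linear maps
$\omega:\Lambda\to\Omega^1(P)$ such that, for all $b\in C$ and $c\in C^+$,

\smallskip
0. $\sum_iu_i\omega(\lambda_i)=0$ whenever $u_i\in P$,
$\lambda_i\in\Lambda$ and $\sum_iu_i\lambda_i=0$ in $\CM$,

1. $\chi_\CN\omega[c]=[c]$,

2. $\psi^2_\CN(b\tens\omega[c])=c\su1{}_\alpha\,c\su2{}_{\beta\gamma}\,
\omega[e^\gamma]\tens b^{\alpha\beta}$.

\smallskip
\noindent The connection is $\Pi=\sigma\chi_\CN$, where
$\sigma(u\lambda)=u\omega(\lambda)$. If Conditions 0 and 1 hold, then
Condition 2 is equivalent to

\smallskip
2$\,'$. $\psi^2_\CN(b\tens\omega[c])\in P\omega(\Lambda)\tens C$.
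\end{prop}
\begin{pf}
Condition~0 says that $\omega$ extends to a left $P$-linear map $\sigma$
on $\CM$, which is necessarily unique. Condition~1 says that $\sigma$ is a
section of $\chi_\CN$. So such maps $\omega$ correspond to left $P$-linear
projections $\Pi=\sigma\chi_\CN$ with kernel $\ker\chi_\CN$, and the image
of $\Pi$ is $P\omega(\Lambda)$. As before, both sides of (\ref{cov})
vanish on the kernel, while on the image (\ref{cov}) reduces to 2$'$ by
(\ref{rule}).

The right hand side of Condition~2 is
$(\Pi\tens\id)\psi^2_\CN(b\tens\theta)$, where $\theta$ is the class of
$c\su1\tens c\su2$. This depends only on $\chi_\CN\theta=[c]$, so we may
replace $\theta$ by $\omega[c]$. Condition~2 then becomes 2$'$.
\end{pf}

In particular, the form of any connection obeys Conditions~1 and~2. If
$\CM$ is identified with $P\tens\Lambda$ by
$u\tens\lambda\mapsto u\lambda$, then Condition~0 is automatic. In that
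case every $\omega$ obeying 1 and 2 comes from the unique connection
$\Pi=\cdot\circ(\id\tens\omega)\circ\chi_\CN$. These two statements are
\cite[Proposition~4.4]{BM}. Lastly, let $\phi_\CN$ be the map induced by
$\psi^2_\CN$ on $C\tens\CM$. The splitting condition
$\psi^2_\CN(\id\tens\sigma)=(\sigma\tens\id)\phi_\CN$ becomes the
covariance of $\Pi$ when composed with the surjection $\id\tens\chi_\CN$.
This gives \cite[Proposition~4.3]{BM}.

\end{document}
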